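\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\cR{{\mathcal R}}
\def\cG{{\mathcal G}}
\def\cX{{\mathcal X}}
\def\cN{{\mathcal N}}
\def\tq{{\tilde q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Norm inflation for the Grushin NLS]{Norm inflation for the defocusing cubic Schr\"odinger equation with the Grushin operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defocusing cubic Schr\"odinger equation for the Grushin operator on $\R^2$ is scaling critical in $H^{1/2}$ and locally well-posed in $H^s$ for $s>3/2$. We prove norm inflation in $H^s$ for all $1/2<s<3/2$ except $s=1$, where the energy forbids it. In particular, the threshold $3/2$ is sharp. At high frequencies the equation averages to a lowest Landau level equation, whose ground states we compress or expand by means of a weak resonant wave.
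\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem for the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\pa_tu=Au+|u|^2u,\qquad A=-\pa_x^2-x^2\pa_y^2,\qquad u|_{t=0}=u_0,
\end{equation}
where $(x,y)\in\R^2$ and $A$ is the Grushin operator. We denote by $H^s$ the domain of $A^{s/2}$, and set $\|u\|_{\dot H^s}=\|A^{s/2}u\|_{L^2}$. With $D=-i\pa_y$ and $\ip uv=\re\int u\bar v$, the conserved mass, momentum and energy are
\[
M(u)=\|u\|_{L^2}^2,\qquad P(u)=\ip{Du}u,\qquad E(u)=\ip{Au}u+\tfrac12\|u\|_{L^4}^4 .
\]
The equation is invariant under
\begin{equation}\label{scaling}
u\mapsto \ell\,u(\ell^2t,\ell x,\ell^2y),\qquad \ell>0,
\end{equation}
which multiplies $\|u\|_{\dot H^s}^2$ by $\ell^{2s-1}$. It is therefore \emph{energy subcritical}, with critical exponent $1/2$. Nevertheless, local well-posedness is known only for $s>3/2$, where $H^s\subset L^\infty$. We want to decide what happens between these two exponents.

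The Fourier variable $\xi$ dual to $y$ plays the role of a magnetic field. Indeed, $A$ becomes $-\pa_x^2+\xi^2x^2$, with eigenvalues $(2n+1)|\xi|$, $n\ge0$. Hence $\cH:=A-D$ is nonnegative, and its kernel is the \emph{lowest Landau level} (LLL), which consists of the functions
\begin{equation}\label{LLLfun}
f(x,y)=\int_0^\infty\hat f(\xi)\,e^{i\xi y-\xi x^2/2}\,d\xi .
\end{equation}
Let $\Pi$ be the orthogonal projection onto this kernel and $\Pi^\perp=1-\Pi$. To study frequencies of order $\eps^{-2}$, we rescale $U(t,x,y)=u(t,\eps x,\eps^2y+t)$ and obtain
\begin{equation}\label{NLSeps}
i\pa_tU=\frac1{\eps^2}\cH U+N(U),\qquad N(U):=|U|^2U .
\end{equation}
This has the form of the strong magnetic confinement problem of Frank, M\'ehats and Sparber \cite{FMS}. They showed that averaging leaves each Landau level invariant and reduces the nonlinearity to its projection. We apply this idea on top of a smooth solution $W$ of \eqref{NLSeps} with $\eps=1$. At scale $\eps$ only the value $g(t)=W(t,0,0)$ is seen, and the averaged model is the driven LLL equation
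\begin{equation}\label{LLL}
i\pa_tf=\Pi\big(N(g+f)-N(g)\big)=\Pi\big(|f|^2f+2g|f|^2+\bar gf^2\big)+2|g|^2f .
\end{equation}

Smooth solutions of \eqref{NLS} are not known to be global, so we state our result for weak ones. A distributional solution $u\in L^\infty((0,T),H^1)\cap C([0,T],L^2)$ is called \emph{admissible} if
\begin{equation}\label{adm}
E(u(t))\pm P(u(t))\le E(u_0)\pm P(u_0),\qquad t\in[0,T].
\end{equation}
Every solution which conserves energy and momentum is admissible. Admissible solutions exist globally for all $u_0\in H^1$. For Schwartz data they coincide with the classical solution as long as the latter exists, see Section~\ref{sec:wp}.

Our main result reads as follows.

\begin{theorem}\label{main}
Let $\frac12<s<\frac32$ and $s\ne1$. There are Schwartz functions $u_{0,n}$ and times $t_n>0$ with
\[
\|u_{0,n}\|_{H^s}\to0,\qquad t_n\to0,
\]
such that, for any admissible solutions $u_n$ of \eqref{NLS} on $[0,t_n]$ with data $u_{0,n}$,
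\[
\|u_n(t_n)\|_{H^s}\to\infty .
\]
\end{theorem}

Thus, for these $s$ and any $T>0$, no solution map with values in $C([0,T],H^s)$ that assigns admissible solutions to Schwartz data is continuous at the origin of $H^s$. The classical solution with datum $u_{0,n}$ either undergoes the inflation or blows up no later than $t_n$. For $s=1$ the conclusion is false, because $E$ controls the $\dot H^1$ norm.

Equation \eqref{NLS} was put forward by G\'erard and Grellier \cite{GG} as a model without dispersion, following the work of Bahouri, G\'erard and Xu \cite{BGX} on the Heisenberg group. Using a criterion of Burq, G\'erard and Tzvetkov \cite{BGT}, they showed that there is no \emph{smooth} flow on $H^s$ for $s<3/2$. This does not exclude a continuous one. Gassot and Latocca \cite{GL} proved almost sure local well-posedness for a randomization of the data in $H^s$, $1<s\le3/2$. They list deterministic well-posedness of the cubic Grushin equation between $1/2$ and $3/2$ as an open problem. The known methods for norm inflation \cite{CCT,CG} apply below the scaling exponent. Theorem~\ref{main} answers the question negatively for the defocusing sign, at every exponent in this interval other than $s=1$. To our knowledge, it is the first result of this kind for \eqref{NLS} above scaling.

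The mechanism is a resonance. For $g=0$, equation \eqref{LLL} has traveling ground states whose phase rotates like $e^{-i\omega t}$, with $\omega>0$. A small wave $W$ moving in the opposite direction can oscillate at the same frequency. It then changes the mass of the ground state without changing its momentum. The typical spatial frequency is $P/M$, so essentially all of the energy moves to much higher, or much lower, frequencies. We do not know whether the ground states are unique or nondegenerate. We avoid this question by exploiting the positivity of their Fourier transform and the scaling symmetry. Finally, many copies of the driven ground state can share a single wave $W$.

Several ingredients have precedents. Ground states of an LLL equation were studied by Gassot \cite{Ga} on the Heisenberg group. Concentration of a soliton through a resonant interaction occurs for the half-wave equation in \cite{GLPR}, and the control of solitons by chirped forcing is known in physics as autoresonance \cite{FS}. Chen \cite{Ch} replicates distant packets to produce Sobolev growth for the half-wave equation. The passage to weak solutions by a relative energy follows \cite{Le,St,AC}.

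\begin{remark}
The defocusing sign is essential in our proof, since for the other sign the ground states rotate in the nonresonant direction. We do not settle uniqueness in the energy space, the endpoint $s=3/2$, or the global existence of smooth solutions.
\end{remark}

The plan is the following. Section~\ref{sec:wp} recalls the existence theory and proves a stability estimate for admissible solutions. Section~\ref{sec:gs} is about ground states, and Section~\ref{sec:drive} constructs the driven solution of \eqref{LLL}. The averaging argument, which proves Theorem~\ref{main}, is in Section~\ref{sec:av}.

\section{Well-posedness and stability results}\label{sec:wp}

We write $\|\cdot\|_p$ for $L^p$ norms, $H^\infty=\bigcap_kH^k$ and $\nabla_G=(\pa_x,x\pa_y)$. The spectral theory of the harmonic oscillator gives $|D|\le A$ and $\|\nabla_G^ku\|_2\sim\|u\|_{\dot H^k}$ for integers $k\ge1$. Mehler's formula gives $\|e^{-tA}\|_{L^1\to L^\infty}\lesssim t^{-3/2}$. Consequently,
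\begin{equation}\label{sob}
\|u\|_6\lesssim\|u\|_{\dot H^1},\qquad [u]:=\|u\|_\infty+\|\nabla_Gu\|_3\lesssim\|u\|_{\dot H^1}^{1/2}\|u\|_{\dot H^2}^{1/2},
\end{equation}
and $\|uv\|_{H^1}\lesssim[u]\,\|v\|_{H^1}$. For integers $k\ge2$ one has the usual tame estimate
\[
\|uv\|_{H^k}\lesssim\|u\|_\infty\|v\|_{H^k}+\|v\|_\infty\|u\|_{H^k}.
\]
Hence \eqref{NLS} and \eqref{LLL} are locally well-posed in $H^k$, $k\ge2$, and regularity persists while the $L^\infty$ norm stays bounded, cf.\ \cite{GL}.

Admissible solutions are obtained by the standard compactness method. One replaces $N(u)$ by $\chi_nN(\chi_nu)$, where $\chi_n=1_{[0,n]}(A)$. The regularized equation conserves $M$, $P$ and its own energy. The quadratic forms of $A\pm D$ are nonnegative, so \eqref{adm} holds for the weak limit.

In the variables of \eqref{NLSeps}, admissibility implies that $\mathcal Q(U(t))\le\mathcal Q(U(0))$, where
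\[
\mathcal Q(U)=\ip{\mathcal LU}U+\tfrac12\|U\|_4^4,\qquad \mathcal L=\eps^{-2}\cH .
\]
We measure errors in the norm $\|G\|_*=\|(1+\mathcal L)^{-1/2}G\|_2$.

\begin{lemma}\label{stab}
Let $V\in C^2([0,T],H^\infty)$ and $G=i\pa_tV-\mathcal LV-N(V)$. If $U$ is a rescaled admissible solution with $U(0)=V(0)$, then
\[
\sup_{[0,T]}\|U-V\|_2\le C\sup_{[0,T]}\big(\|G\|_*+\|\pa_tG\|_*\big),
\]
where $C$ depends only on $T$ and on upper bounds for $|V|$ and $|\pa_tV|$.
\end{lemma}

\begin{proof}
Let $r=U-V$ and $\Phi=\mathcal LV+N(V)=i\pa_tV-G$. By the uniform convexity of $|z|^4$,
\[
\mathcal E:=\mathcal Q(U)-\mathcal Q(V)-2\ip\Phi r\ge\ip{\mathcal Lr}r+c\|r\|_4^4 .
\]
Since $V$ is smooth, we may use the equation for $U$ to compute
\begin{align*}
\frac12\frac d{dt}\big(\mathcal Q(V)+2\ip\Phi r\big)&=\ip\Phi{\pa_tU}+\ip{\pa_t\Phi}r\\
&=-\ip G{\pa_tr}-\ip{\pa_tV}{N(U)-N(V)-N'(V)r}.
\end{align*}
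We integrate in time and use $\mathcal Q(U(t))\le\mathcal Q(V(0))$. This gives
\[
\mathcal E(t)\le2\ip Gr(t)-2\int_0^t\ip{\pa_tG}r\,dt'+C\int_0^t\big(\|r\|_2^2+\|r\|_3^3\big)\,dt'.
\]
The equation for $r$ also gives $\frac d{dt}\|r\|_2^2\le C(\|r\|_2^2+\|r\|_3^3)+2|\ip G{ir}|$. Now $\|r\|_3^3\le\|r\|_2^2+\|r\|_4^4$ and $\|(1+\mathcal L)^{1/2}r\|_2^2\le\mathcal E+\|r\|_2^2$. The claim follows from Gronwall's lemma applied to $\mathcal E+\|r\|_2^2$.
\end{proof}

The case $G=0$ is the weak--strong uniqueness mentioned in the introduction.

\section{Ground states in the lowest Landau level}\label{sec:gs}

Let $\cX=\Pi H^1$, with squared norm $M+P$, and let $\cX'$ be its dual with respect to $\ip\cdot\cdot$. On $\cX$ we have $A=D$. Up to positive constants, \eqref{LLLfun} gives
\begin{gather*}
M(f)=\int|\hat f|^2\xi^{-1/2}d\xi,\qquad P(f)=\int|\hat f|^2\xi^{1/2}d\xi,\\
\|f\|_4^4=\int_{\xi_1+\xi_2=\xi_3+\xi_4}\frac{\hat f(\xi_1)\hat f(\xi_2)\overline{\hat f(\xi_3)\hat f(\xi_4)}}{(\xi_1+\xi_2)^{1/2}},\\
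S(f):=\int|f|^2f\,dx\,dy=\iint\frac{\hat f(\xi_1)\hat f(\xi_2)\overline{\hat f(\xi_1+\xi_2)}}{(\xi_1+\xi_2)^{1/2}}\,d\xi_1d\xi_2 .
\end{gather*}
By \eqref{sob} and H\"older's inequality there is a smallest $h_*>0$ such that
\[
\cD(f):=h_*P(f)^{3/2}M(f)^{1/2}-\tfrac12\|f\|_4^4\ge0\quad\text{on }\cX .
\]
A \emph{ground state} is a function $f\ne0$ with $\cD(f)=0$. We have $d\cD(f)=2\ip{\cR(f)}\cdot$, where
\[
\cR(f)=cDf+\omega f-\Pi N(f),\qquad c=\tfrac32h_*(PM)^{1/2},\quad\omega=\tfrac12h_*P^{3/2}M^{-1/2}.
\]
The functional $\cD$ is smooth away from $0$ and nonnegative. Hence, as long as $M$ and $P$ stay in a compact subset of $(0,\infty)$,
\begin{equation}\label{grad}
\|\cR(f)\|_{\cX'}\lesssim\cD(f)^{1/2}.
\end{equation}
The dilations $T_\tau f=e^{\tau/4}f(e^{\tau/2}x,e^\tau y)$, with generator $\Lambda$, satisfy
\begin{equation}\label{dil}
P(T_\tau f)=P(f),\qquad M(T_\tau f)=e^{-\tau}M(f),\qquad\cD(T_\tau f)=e^{-\tau/2}\cD(f).
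\end{equation}

The next lemma follows a familiar pattern, cf.\ \cite{BL,LS}.

\begin{lemma}\label{compact}
{\rm(i)} If $M(f_n)$ and $P(f_n)$ have positive limits and $\cD(f_n)\to0$, then a subsequence converges in $\cX$ after translations in $y$. In particular, ground states exist.

{\rm(ii)} Every ground state has the form $e^{-i\alpha}Q(x,y-y_0)$ with $\hat Q>0$ a.e.
\end{lemma}

\begin{proof}
(i) By scaling we may assume $M=P=1$. Since $\cD\ge0$, the frequencies outside $[a,1/a]$ contribute $O(a^{1/8})$ to the $L^4$ norm. For small $a$, the remaining part is thus bounded below in $L^4$, and hence in $L^\infty$. It is also $O(e^{-ax^2/2})$. So, after translations in $y$, a subsequence has a weak limit $f\ne0$, and it converges pointwise for $x\ne0$.

Put $a_1=P(f)^{3/4}M(f)^{1/4}$ and $a_2=(1-P(f))^{3/4}(1-M(f))^{1/4}$. The Br\'ezis--Lieb lemma gives $1\le a_1^2+a_2^2$, and H\"older's inequality gives $a_1+a_2\le1$. Since $a_1>0$, we get $a_1=1$, which means strong convergence.

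(ii) If $f$ is a ground state, so is the function $Q$ with $\hat Q=|\hat f|$. Let $\Sigma=\{\hat Q>0\}$. By the equation $\cR(Q)=0$, this set coincides a.e.\ with the open set $\{\xi>0:1_\Sigma*1_\Sigma*1_{-\Sigma}(\xi)>0\}$. The latter contains every positive $\xi_1+\xi_2-\xi_3$ formed from its own elements, so it equals $(0,\infty)$. Write $\hat f=e^{i\phi}\hat Q$. The equality $\|f\|_4=\|Q\|_4$ forces $e^{i\phi(\xi_1)+i\phi(\xi_2)}$ to depend only on $\xi_1+\xi_2$. Hence $\phi$ is affine modulo $2\pi$.
\end{proof}

Fix $K\ge2$. Let $\cX_\R$ be the real subspace of $\cX$ where $\hat f$ is real. We write $F=q+ip$ with $q,p\in\cX_\R$, and note that $\cD$ is even in $p$. By Lemma~\ref{compact},
\[
\cG=\big\{Q:\ \cD(Q)=0,\ \hat Q>0,\ P(Q)=1,\ \tfrac1{2K}\le M(Q)\le2K\big\}
\]
is a compact subset of $\cX_\R$, and $s_0:=\min_\cG S>0$.

Choose a sequence $(z_j)$ in $\cX_\R$ with dense span and $\hat z_j\in C_0^\infty(0,\infty)$. We take $\hat z_1,\hat z_2$ nonnegative, nonzero and supported in $(1,2)$ and $(3,4)$, respectively. Then, for $Q\in\cG$,
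\begin{equation}\label{matrix}
\det\begin{pmatrix}\ip Q{z_1}&\ip{DQ}{z_1}\\ \ip Q{z_2}&\ip{DQ}{z_2}\end{pmatrix}>0 .
\end{equation}

The following Lyapunov--Schmidt reduction replaces the nondegeneracy of the ground states. We write $\zeta(q)=(\ip q{z_j})_{j\le n}$.

\begin{lemma}\label{reduction}
There are $n$, $\delta>0$ and a map $\zeta\mapsto\tq(\zeta)\in\cX_\R$, defined near $\zeta(\cG)\subset\R^n$, with the following properties.

{\rm(i)} The map $\tq$ is smooth with values in every $H^k$, and $\Lambda\tq$ is smooth with values in $\cX$. Moreover, $\tq(\zeta(Q))=Q$ for $Q\in\cG$.

{\rm(ii)} Let $F=q+ip$ be within distance $\delta$ of $\cG$ and $\ip p{z_1}=\ip p{z_2}=0$. Then $\tq=\tq(\zeta(q))$ satisfies
\[
\|p\|_\cX+\|q-\tq\|_\cX\lesssim\cD(F)^{1/2},\qquad|\ip{\cR(q)}{\Lambda\tq}|\lesssim\cD(F).
\]
\end{lemma}

\begin{proof}
The derivative $\cR'(Q):\cX\to\cX'$ differs from $cD+\omega$ by a compact operator, because bounded sets of $\cX$ are precompact in $L^4_{\rm loc}$.

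We first estimate $p$. For $Q\in\cG$ and $h\in\cX_\R$, write $\hat h=\phi\hat Q$ and $\phi_j=\phi(\xi_j)$. Let $\varpi$ be the positive measure on $\{\xi_1+\xi_2=\xi_3+\xi_4\}$ which represents $\|Q\|_4^4$ in the formula above. The equation $\cR(Q)=0$ gives $\ip{(cD+\omega)h}h=\int\phi_1^2\,d\varpi$. Therefore
\[
\ip{\cR'(Q)ih}{ih}=\int(\phi_1^2-2\phi_1\phi_3+\phi_1\phi_2)\,d\varpi=\frac14\int(\phi_1+\phi_2-\phi_3-\phi_4)^2\,d\varpi .
\]
This vanishes only if $\phi$ is affine. If in addition $h\perp z_1,z_2$, then $h=0$ by \eqref{matrix}. By compactness the form is coercive on such $h$, uniformly in $Q\in\cG$. Since $\ip{\cR(q)}{ip}=0$, we get $\|p\|_\cX^2\lesssim\ip{\cR(F)}{ip}$ for small $\delta$. Now \eqref{grad} gives the bound for $p$, and a Taylor expansion gives $\cD(q)\lesssim\cD(F)$.

Next let $Z=\operatorname{span}(z_1,\dots,z_n)$, and let $Z^\perp\subset\cX_\R$ be its $L^2$-orthogonal complement. Unit vectors in $Z^\perp$ tend weakly to zero as $n\to\infty$. So there are $\delta_1,c_1>0$ such that, for all large $n$,
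\begin{equation}\label{convex}
\ip{\cR'(q)h}h\ge c_1\|h\|_\cX^2\qquad\text{if } h\in Z^\perp,\ \operatorname{dist}(q,\cG)\le\delta_1 .
\end{equation}
For large $n$, two points of $\cG$ with the same coordinates $\zeta$ are $\delta_1$-close, and hence equal by \eqref{convex}. Thus $\zeta$ is a homeomorphism of $\cG$ onto its image. By \eqref{convex} and the implicit function theorem, the system
\begin{equation}\label{LSsys}
\cR(\tq)\in Z,\qquad\zeta(\tq)=\zeta
\end{equation}
has a unique solution near each point of $\cG$, and it is smooth in $\zeta$. By \eqref{convex} these local solutions agree on overlaps, and they define $\tq$. The identity $(cD+\omega)\tq=\Pi N(\tq)+\cR(\tq)$ and \eqref{sob} give smoothness with values in $H^2$, and inductively in every $H^k$.

By \eqref{dil}, we have $\cR(T_\tau\tq)=e^{-\tau/2}T_{-\tau}^*\cR(\tq)$. So $T_\tau\tq$ solves \eqref{LSsys} with $z_j$ replaced by $T_{-\tau}^*z_j$, which is smooth in $\tau$. By local uniqueness, $T_\tau\tq(\zeta)$ is smooth in $(\tau,\zeta)$ with values in $\cX$. This proves (i). Differentiating at $\tau=0$, and using that $Z$ has finite dimension, we also find
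\begin{equation}\label{cov}
\ip{\cR(\tq)}{\Lambda\tq}=-\tfrac14\cD(\tq),\qquad\|\cR'(\tq)\Lambda\tq\|_{\cX'}\lesssim\|\cR(\tq)\|_{\cX'}.
\end{equation}

Finally, $r=q-\tq$ lies in $Z^\perp$. So \eqref{convex} gives $\cD(\tq)\le\cD(q)$ and $c_1\|r\|_\cX^2\le\ip{\cR(q)}r$, whence $\|r\|_\cX\lesssim\cD(F)^{1/2}$. Since $\cR'$ is symmetric,
\[
\ip{\cR(q)}{\Lambda\tq}=\ip{\cR(\tq)}{\Lambda\tq}+\ip{\cR'(\tq)\Lambda\tq}r+O(\|r\|_\cX^2).
\]
This is $O(\cD(F))$ by \eqref{cov} and \eqref{grad}.
\end{proof}

\section{Driven dynamics within a single Landau level}\label{sec:drive}

Fix a ground state $Q_0$ with $\hat Q_0>0$ and $M(Q_0)=P(Q_0)=1$. The aim of this section is the following result.

\begin{proposition}\label{cascade}
Let $K\ge2$ and $\sigma=\pm1$. There is a $C>0$ such that for all sufficiently small $\mu>0$ there are $T\le C/\mu$ and $W,f\in C^\infty([0,T],H^\infty)$ with these properties.

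{\rm(i)} $W$ solves \eqref{NLSeps} with $\eps=1$. Its initial value is a Schwartz function with $\|W(0)\|_{H^2}^2\le C\mu$.

{\rm(ii)} $f=\Pi f$ solves \eqref{LLL} with $g(t)=W(t,0,0)$ and $f(0)=Q_0$, and
\[
P(f(T))=1,\qquad M(f(T))=K^\sigma,\qquad\cD(f(T))\le C\mu .
\]
\end{proposition}

Equation \eqref{LLL} is Hamiltonian and invariant under translations in $y$. It conserves $P$, while
\begin{equation}\label{mass}
\frac d{dt}M(f)=2\im\big(g\,\overline{S(f)}\big).
\end{equation}
We therefore want $g$ to have the phase of $i\sigma S(f)$. Put
\[
T_*=\frac K{s_0\mu},\qquad\kappa(t)=\mu^{5/6}e^{\Gamma\mu t},
\]
where $\Gamma$ is a large constant to be chosen. In this section, implied constants may depend on $K$ but not on $\Gamma$ or $\mu$, and $\mu$ is small depending on $K$ and $\Gamma$.

Let $I$ be the range of $\omega$ on $\cG$. Let $\mathcal C$ be the closed convex set of pairs $(\nu,e)$ of continuous real functions on $[0,T_*]$ such that
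\[
\nu(t)\in I,\qquad\operatorname{Lip}\nu\le C_1\mu,\qquad|e(t)|\le\kappa(t).
\]
The constant $C_1=C_1(K)$ is fixed below. We set $\Theta(t)=\int_0^t(\nu+e)\,dt'$.

\begin{lemma}\label{driver}
To each $(\nu,e)\in\mathcal C$ one can associate a solution $W$ on $[0,T_*]$ as in Proposition~\ref{cascade}{\rm(i)}, such that $g=W(\cdot,0,0)$ depends continuously on $(\nu,e)$ and
\begin{equation}\label{trace}
|g(t)-i\sigma\mu e^{-i\Theta(t)}|\lesssim\mu\kappa(t).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\nu$ by constants and $e$ by zero. Let $\gamma(t)=i\sigma\mu\chi(\mu t)e^{-i\Theta(t)}$, where $\chi\in C_0^\infty(\R)$ equals $1$ on $[-1,K/s_0+1]$. Choose $\psi\in C_0^\infty(0,\infty)$ equal to $1$ on $I$, and set
\[
\Psi(x,t)=\frac1{2\pi}\int\psi(\eta)e^{-i\eta t-\eta x^2/4}d\eta,\qquad W_1(t,x,y)=\int\Psi(x,t')\,\gamma(t+\tfrac y2-t')\,dt'.
\]
The function $W_1$ is Schwartz in $(x,y)$, has bounded frequencies in $y$, and satisfies $(A+D)W_1=0$ and $i\pa_tW_1=\cH W_1$. The $L^p$ norms of $W_1$ and of each $\nabla_G^kW_1$ are $O(\mu^{1-1/p})$.

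For $|t'|\le\mu^{-1/2}$ we have
\[
|\Theta(t-t')-\Theta(t)+\nu(t)t'|\lesssim\mu t'^2+\kappa(t)|t'|.
\]
Moreover, $\int\Psi(0,t')e^{i\nu(t)t'}dt'=1$ and $\Psi$ decays rapidly. Hence $W_1(t,0,0)$ satisfies \eqref{trace}.

Let $W=W_1+r$ be the nonlinear solution with $r(0)=0$. We have $\|N(W_1)\|_{H^2}\lesssim\mu^{5/2}$ and
\[
\|N(W)-N(W_1)\|_{H^2}\lesssim(\mu+\|r\|_{H^2})^2\|r\|_{H^2}.
\]
A continuity argument shows that $W$ exists on $[0,T_*]$, with $\|r\|_{H^2}\lesssim\mu^{3/2}$, and that it depends continuously on $\gamma$. Let $N_0=N(W_1(0))$. Since $N(W_1(t))=e^{2itD}N_0$, Duhamel's formula gives
\[
r(t)=-ie^{2itD}\int_0^te^{-it'(A+D)}N_0\,dt'+O_{H^2}(\mu^{5/2}).
\]

On the orthogonal complement of $\ker(A+D)$, the time integral is a spectral multiplier bounded by $3/A$. By \eqref{sob} and its dual, this part is bounded in $L^\infty$ by $C(\|N_0\|_{6/5}+\|N_0\|_2)\lesssim\mu^{13/6}$.

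The remaining part is $t\,\Pi^-N_0$, where $\Pi^-$ projects onto $\ker(A+D)$. Since $N_0$ has bounded frequencies in $y$, the value of $\Pi^-N_0$ at $(0,y)$ is the integral of $N_0$ against a $y$-translate of
\[
C\int_0^\infty\xi^{1/2}\chi_1(\xi)e^{i\xi y'-\xi x'^2/2}d\xi=O\big((1+x'^2+|y'|)^{-3/2}\big),
\]
with $\chi_1\in C_0^\infty(\R)$. This kernel lies in $L^{6/5}$, and $t\|N_0\|_6\lesssim\mu^{11/6}$. Thus $|r(t,0,0)|\lesssim\mu^{11/6}\le\mu\kappa(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cascade}]
\emph{Step 1: choice of the wave.} Given $(\nu,e)\in\mathcal C$, we take $g$ from Lemma~\ref{driver}, so that $|g|\le2\mu$. We multiply the right side of \eqref{LLL} by $\chi_0(\mu^{11}\|f\|_{H^{20}})$, where the cutoff $\chi_0$ takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes beyond $2$. The modified equation has a solution $f$ on $[0,T_*]$ with $f(0)=Q_0$. It depends continuously on $g$, has $P(f)=1$, and satisfies $|\frac d{dt}M(f)|\lesssim\mu M(f)^{3/4}$. Define
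\[
\nu^\sharp=\tfrac12h_*m^{-1/2},\qquad e^\sharp=\text{the point of }[-\kappa,\kappa]\text{ nearest to }-\im\big(e^{i\Theta}S(f)\big),
\]
where $m$ is the point of $[\frac1{2K},2K]$ nearest to $M(f)$. For a suitable $C_1$ we have $(\nu^\sharp,e^\sharp)\in\mathcal C$. The map $(\nu,e)\mapsto(\nu^\sharp,e^\sharp)$ is continuous, and for fixed $\mu$ its image is uniformly Lipschitz in $t$. By Schauder's theorem it has a fixed point, which we use from now on.

\smallskip
\emph{Step 2: modulation.} By \eqref{matrix} and the implicit function theorem there are $C^1$ functions $\alpha,y_0$, vanishing at $t=0$, such that
\[
F(t,x,y)=e^{i\alpha}f(t,x,y+y_0)=q+ip,\qquad\ip p{z_1}=\ip p{z_2}=0 .
\]
They can be continued as long as $F$ stays within a small distance $\delta$ of $\cG$. Let $d=\cD(f)^{1/2}$. We work on the maximal interval $[0,T]\subset[0,T_*]$ on which $M(f)\in[1/K,K]$ and
\begin{equation}\label{boot}
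\operatorname{dist}(F,\cG)\le\delta,\qquad d\le\kappa,\qquad|\Theta-\alpha|\le2\kappa,\qquad\|f\|_{H^{20}}\le\mu^{-11}.
\end{equation}
On this interval the cutoff is inactive and $\nu=\omega(f)$. We shall improve all four bounds in \eqref{boot}.

By Lemma~\ref{reduction}, $\|F-\tq\|_\cX\lesssim d$, and in particular $p\to0$ as $\mu\to0$. By Lemma~\ref{compact} and the first bound in \eqref{boot}, every limit of $F$ as $\mu\to0$ is then a ground state in $\cX_\R$ close to $\cG$. Such a ground state belongs to $\cG$. So $\operatorname{dist}(F,\cG)\to0$ uniformly, which improves the first bound.

By \eqref{sob} and interpolation between $H^1$ and $H^{20}$,
\begin{equation}\label{sup}
[F-\tq]\lesssim\kappa^{37/38}\mu^{-11/38},\qquad\text{so that}\qquad[F-\tq]\le\mu^{1/2}.
\end{equation}
Here we used $\frac56\cdot\frac{37}{38}-\frac{11}{38}=\frac{119}{228}>\frac12$. In particular, $[F]\lesssim1$.

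Put $X(F)=\Pi(2|F|^2-F^2)$, $a=\dot\alpha-\omega-2|g|^2$ and $b=\dot y_0-c$. By \eqref{trace} and \eqref{boot}, we have $e^{i\alpha}g=i\sigma\mu+O(\mu\kappa)$. Hence \eqref{LLL} becomes
\begin{equation}\label{Feq}
\dot F=i\cR(F)+i(aF+bDF)+\sigma\mu X(F)+O_\cX(\mu\kappa).
\end{equation}
Note that $X(\tq)\in\cX_\R$ and $X(F)=X(\tq)+O_\cX(d)$. Since $\cD$ is even in $p$, the real component of $\cR(F)$ is $\cR(q)+O_{\cX'}(d^2)$. As $\mu\le\kappa$, the imaginary component of \eqref{Feq} reads
\begin{equation}\label{peq}
\dot p=\cR(q)+aq+bDq+O_{\cX'}(\kappa^2).
\end{equation}
We test this with $z_1,z_2$ and use \eqref{matrix}. Then we test \eqref{Feq} with $z_1,\dots,z_n$. The result is
\begin{equation}\label{ab}
|a|+|b|\lesssim d+\kappa^2,\qquad\Big|\frac d{dt}\zeta(q)\Big|\lesssim\kappa .
\end{equation}

\smallskip
\emph{Step 3: the solution follows the ground states.} The first two terms on the right of \eqref{Feq} do not change $\cD$. Therefore
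\begin{equation}\label{Deq}
\frac d{dt}\cD(F)=2\sigma\mu\ip{\cR(q)}{X(\tq)}+O(\mu\kappa^2).
\end{equation}
The main term is a time derivative up to acceptable errors. To see this, set
\[
Y=X(\tq)+\frac{2\ip\tq{X(\tq)}}{M(\tq)}\,\Lambda\tq .
\]
By Lemma~\ref{reduction}(i), $Y$ is a smooth function of $\zeta(q)$ with values in $\cX_\R$. From \eqref{dil} we get $\ip\tq{\Lambda\tq}=-M(\tq)/2$ and $\ip{D\tq}{\Lambda\tq}=0$. Also $\ip{D\tq}{X(\tq)}=0$, because $X$ is the Hamiltonian vector field of a multiple of $\im S$, which is translation invariant. Thus $\ip\tq Y=\ip{D\tq}Y=0$, and $|\ip qY|+|\ip{Dq}Y|\lesssim d$.

Now \eqref{peq}, \eqref{ab} and the last estimate of Lemma~\ref{reduction} give
\[
\frac d{dt}\ip pY=\ip{\cR(q)}Y+O(\kappa^2)=\ip{\cR(q)}{X(\tq)}+O(\kappa^2).
\]
We insert this into \eqref{Deq} and integrate. Since $d$ and $p$ vanish at $t=0$,
\begin{equation}\label{improved}
d(t)^2\lesssim\mu\kappa(t)+\int_0^t\mu\kappa^2\,dt'\lesssim\frac{\kappa(t)^2}\Gamma .
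\end{equation}
For large $\Gamma$ this improves the second bound in \eqref{boot}.

Let $\varphi=\Theta-\alpha$. By \eqref{ab}, $\dot\varphi=e+O(d+\kappa^2)$. At the fixed point, $e$ is the truncation to $[-\kappa,\kappa]$ of
\[
-\im\big(e^{i\varphi}S(F)\big)=-S(q)\sin\varphi+O(d),
\]
and $S(q)\ge\frac34s_0$. If $\kappa\le|\varphi|\le2\kappa$, then \eqref{improved} gives
\[
\frac d{dt}|\varphi|\le-\min(1,s_0/2)\,\kappa+C\Gamma^{-1/2}\kappa .
\]
We fix $\Gamma$ so large that the right side is negative. Since $\kappa$ is increasing, we get $|\varphi|\le\kappa$. This improves the third bound. Moreover, \eqref{mass} yields
\begin{equation}\label{rate}
\sigma\frac d{dt}M(f)=2\mu S(q)+O(\mu\kappa)\ge s_0\mu .
\end{equation}

\smallskip
\emph{Step 4: higher regularity.} The ground state moves with positive speed, while high frequencies do not move. We use this through a monotone weight, as in Kato's smoothing estimate \cite{Ka}. Let
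\[
\rho(y)=\sup_{\zeta,x}|\tq(\zeta)(x,y)|,
\]
where $\zeta$ ranges over a compact neighborhood of $\zeta(\cG)$. By Lemma~\ref{reduction}(i) and Sobolev's inequality in $(\zeta,x)$, we have $\rho\in L^2\cap L^\infty(\R)$. From now on $\rho$ is evaluated at $y-y_0$, and $w=1+\int_{-\infty}^{y-y_0}\rho^2$. Set
\[
k=10,\qquad v=D^kf,\qquad\Xi=1+\|v\|_2,\qquad\beta=g+e^{-i\alpha}\tq(x,y-y_0),\qquad r=f+g-\beta .
\]
Then $\|r\|_\infty\le\mu^{1/2}$ by \eqref{sup}. Also $D^kr=v+O_{L^2}(1)$ and $|\beta|\le\rho+2\mu$. With $\cN=N(\beta+r)-N(g)$,
\[
\frac d{dt}\int w|v|^2=-\dot y_0\|\rho v\|_2^2+2\im\int w\,D^k\cN\,\bar v-2\im\int D^k\cN\;\overline{\Pi^\perp(wv)} .
\]
By \eqref{ab}, $\dot y_0\ge c_0>0$. Below we use interpolation and Moser's inequality in the variable $y$, as well as the bound
\[
\|xv\|_2\lesssim\|D^{k-1/2}f\|_2\lesssim\Xi^{1-1/2k},
\]
which follows from \eqref{LLLfun}.

We have $\cH=\mathfrak a^*\mathfrak a$ with $\mathfrak a=\pa_x+xD$, and $\mathfrak av=0$. Moreover, $\cH\ge2|D|$ on the range of $\Pi^\perp$. Hence
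\[
\||D|^{1/2}\Pi^\perp(wv)\|_2\le\|\mathfrak a(wv)\|_2\lesssim\|xv\|_2 .
\]
Since $\||D|^{k-1/2}\cN\|_2\lesssim\Xi^{1-1/2k}$, the last integral is $O(\Xi^{2-1/k})$.

In the other integral we expand $\cN$ in powers of $r$. The term of degree zero contributes $O(\Xi)$. All terms in which a derivative falls on $\beta$ contribute $O(\Xi^{2-1/k})$. The remaining terms are as follows.

The term $2|\beta|^2D^kr$ contributes $O(\Xi)$, because $\int w|\beta|^2|v|^2$ is real. The term $\beta^2D^k\bar r$ contributes at most $2|\int hv^2|+C\Xi$, where $h=w\bar\beta^2$. Since $\mathfrak a(v^2)=0$, an integration by parts in $x$ and then in $y$ gives
\[
\int hv^2=-\int\big(x\pa_xh+x^2Dh\big)v^2 .
\]
Here $Dh$ is bounded, and $|\pa_xh|\lesssim|x|$ because $\mathfrak a\beta=0$. So this integral is $O(\|xv\|_2^2)$. Finally, the terms which are quadratic or cubic in $r$ contribute at most
\[
C\big(\|\rho v\|_2+\mu\Xi\big)\|r\|_\infty\Xi+C\|r\|_\infty^2\Xi^2\le c_0\|\rho v\|_2^2+C\mu\,\Xi^2 .
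\]

Altogether, the function $\mathcal I=1+\int w|v|^2\sim\Xi^2$ satisfies
\[
\dot{\mathcal I}\lesssim\mu\,\mathcal I+\mathcal I^{1-1/2k}.
\]
As $t\lesssim1/\mu$, it follows that $\mathcal I^{1/2k}\lesssim1/\mu$. Hence $\|f\|_{H^{20}}\lesssim\mu^{-10}$, which improves the last bound in \eqref{boot}.

\smallskip
All bounds in \eqref{boot} have now been improved. By \eqref{rate} and the choice of $T_*$, the interval ends at a time $T<T_*$ with $M(f(T))=K^\sigma$. We have $\cD(f(T))\le\kappa(T_*)^2\le\mu$. Since $Q_0\in H^\infty$ and $g$ is smooth, persistence of regularity gives $f\in C^\infty([0,T],H^\infty)$.
\end{proof}

\section{Averaging and norm inflation}\label{sec:av}

We now transfer Proposition~\ref{cascade} to \eqref{NLS}. In \cite{FMS} the nonresonant terms are removed by means of the periodicity of the Landau propagator. Here the field strength $\xi$ is variable, so there is no common period. We use instead that these terms are small in the norm $\|\cdot\|_*$.

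\begin{proposition}\label{averaging}
Let $\frac12<s<\frac32$ and $B>0$, and let $T,W,f$ be as in Proposition~\ref{cascade}. There is a Schwartz function $v_0$ with
\[
\|v_0\|_2\le B,\qquad\|v_0\|_{\dot H^s}\le2B\|Q_0\|_{\dot H^s},
\]
such that every admissible solution of \eqref{NLS} on $[0,T]$ with datum $W(0)+v_0$ satisfies
\[
\|u(T)\|_{\dot H^s}\ge\tfrac14B\|f(T)\|_{\dot H^s}.
\]
\end{proposition}

\begin{proof}
We choose, in this order, a small $\eta>0$, a large $R$ and a small $\eps$. Let $J=\lceil B^2\eps^{2s-3}\rceil$. Since $\frac12<s<\frac32$, we have $J\to\infty$ and $\eps^2JR\to0$ as $\eps\to0$. For a function $h$, write
\[
\Sigma h=\sum_{j=1}^Jh(x,y-jR).
\]
If $h$ is a Schwartz function then, uniformly in $J$,
\begin{equation}\label{train}
\|\Sigma h\|_2^2=J\big(\|h\|_2^2+O(R^{-1})\big),\qquad\|\Sigma h\|_\infty\le\|h\|_\infty+O(R^{-1}).
\end{equation}

By truncating and mollifying $\hat f$, we approximate $f$ within $\eta$ in $C^2([0,T],H^2)$ by a function $f^\sharp=\Pi f^\sharp$ whose transform $\hat f^\sharp$ is smooth and compactly supported in $\xi>0$. We can arrange that the Schwartz function
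\[
h=i\pa_tf^\sharp-N(g+f^\sharp)+N(g)
\]
satisfies $\|\Pi h\|_{C^1L^2}\le\eta$, since $f$ solves \eqref{LLL}. Choose $\phi\in C_0^\infty(\R\setminus\{0\})$ such that
\[
h=h_1+h_2,\qquad h_1=\phi(D)\Pi^\perp h,\qquad\|h_2\|_{C^1L^2}\le2\eta .
\]
Both $h_1$ and $h_2$ are Schwartz functions, uniformly in $t$, and so are their time derivatives.

The function $W_\eps(t,x,y)=W(t,\eps x,\eps^2y)$ solves \eqref{NLSeps}. We apply Lemma~\ref{stab} to
\[
V=W_\eps+\Sigma f^\sharp .
\]
By \eqref{train}, for large $R$ the functions $V$ and $\pa_tV$ are bounded independently of $\eta$, $R$ and $\eps$. Since $\cH f^\sharp=0$, the error is
\[
G=\Sigma(i\pa_tf^\sharp)-N(W_\eps+\Sigma f^\sharp)+N(W_\eps)=\Sigma h_1+\Sigma h_2+G_1 .
\]
Here $G_1$ collects the products of different translates of $f^\sharp$ and the terms which contain $W_\eps-g$. Both $W_\eps-g$ and its time derivative are $O(\eps|x|+\eps^2|y|)$. Hence
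\[
\|G_1\|_{C^1L^2}\le C_\eta\sqrt J\,\big(R^{-1}+\eps+\eps^2JR\big).
\]
The operator $\cH$ has a positive lower bound on the range of $\phi(D)\Pi^\perp$. So the nonresonant part satisfies
\[
\|\Sigma h_1\|_*+\|\pa_t\Sigma h_1\|_*\le C_\eta\,\eps\sqrt J .
\]
For large $R$ and then small $\eps$, Lemma~\ref{stab} and \eqref{train} therefore give
\begin{equation}\label{close}
\|U(T)-V(T)\|_2\le C\eta\sqrt J
\end{equation}
for every rescaled admissible solution with $U(0)=V(0)$. The constant $C$ does not depend on $\eta$, $R$ or $\eps$.

Before fixing $\eta$, choose $\phi_0\in C_0^\infty(0,\infty)$ with $0\le\phi_0\le1$ such that the bounded operator $\mathcal B=\phi_0(D)D^{s/2}\Pi$ satisfies $\|\mathcal Bf(T)\|_2\ge\frac12\|f(T)\|_{\dot H^s}$. Since $W\in H^\infty$, we have $\|\mathcal BW_\eps(T)\|_2\to0$ as $\eps\to0$. For small $\eta$, \eqref{train} and \eqref{close} then yield
\[
\|U(T)\|_{\dot H^s}\ge\|\mathcal BU(T)\|_2\ge\tfrac14\sqrt J\,\|f(T)\|_{\dot H^s}.
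\]

Returning to the variables of \eqref{NLS} multiplies squared $\dot H^s$ norms by $\eps^{3-2s}$. This gives the lower bound. The datum is $W(0)+v_0$, where
\[
v_0(x,y)=(\Sigma f^\sharp)(0,x/\eps,y/\eps^2).
\]
The bound on $\|v_0\|_{\dot H^s}$ follows from \eqref{train} applied to $D^{s/2}f^\sharp(0)$. Finally, $\|v_0\|_2^2\lesssim\eps^3J\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<\delta<1$. Take $\sigma=-1$ if $s>1$, and $\sigma=1$ if $s<1$. For $K\ge2$ and small $\mu$, let $T,W,f$ be given by Proposition~\ref{cascade}.

Choose $\tau$ with $e^\tau=K^\sigma$. Then $T_\tau f(T)$ has $M=P=1$, and $\cD(T_\tau f(T))\to0$ as $\mu\to0$. By Lemma~\ref{compact}(i) and lower semicontinuity, its $\dot H^s$ norm is bounded below for small $\mu$, by a constant independent of $K$. Undoing the dilation gives
\[
\|f(T)\|_{\dot H^s}^2\ge c\,K^{\sigma(1-s)}=c\,K^{|1-s|}.
\]
We fix $K$ so large that $\|f(T)\|_{\dot H^s}\ge4\delta^{-2}$ for all small $\mu$.

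Since $\frac12<s<\frac32$, there is a $\theta$ with $\frac12<\theta<\frac1{2s-1}$. Put $\ell=\mu^{-\theta}$. We apply Proposition~\ref{averaging} with $B=\delta\,\ell^{1/2-s}$, and then the scaling \eqref{scaling}, which preserves admissibility. We obtain a Schwartz datum $u_0$ and a time $t_0=T/\ell^2$ such that every admissible solution satisfies $\|u(t_0)\|_{\dot H^s}\ge1/\delta$. Moreover,
\[
\|u_0\|_{H^s}\le C\delta+C_K\big(\ell^{2s-1}\mu\big)^{1/2},\qquad t_0\le\frac{C_K}{\mu\ell^2},
\]
where $C$ depends only on $Q_0$ and $s$. By the choice of $\theta$, both $\ell^{2s-1}\mu$ and $(\mu\ell^2)^{-1}$ tend to zero with $\mu$. So for small $\mu$ we have $\|u_0\|_{H^s}\le(C+1)\delta$ and $t_0\le\delta$. Taking $\delta=1/n$ completes the proof.
\end{proof}

\end{document}
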